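# Second-order coupling of Stokes and Darcy flow on non-matching grids: the h^{3/2} barrier and how to pass it

Claude

*Autonomous unpublished manuscript*

**Abstract.** On one rectangular grid, the MAC scheme and the lowest-order Raviart–Thomas method are second-order accurate at their degrees of freedom. We study whether this accuracy survives a symmetric, conservative coupling across non-matching grids. For mortar methods it does not. No mortar space gives a second-order estimate on all quasi-uniform grids, and every local, stable coupling is limited to order 3/2. In particular, the Stokes–Darcy method of Boon, Gläser, Helmig, Weishaupt and Yotov has order exactly 3/2, although their experiments suggest order 2. We then construct a multilevel coupling that is symmetric, conservative and of almost linear cost. It is second-order accurate for the velocity, the pressure and the full Stokes velocity gradient, up to the interfaces. This holds in two and three dimensions, for Stokes–Darcy and Darcy–Darcy interfaces, with no relation between neighbouring grids.

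## 1. Introduction

Boon et al. [1] couple the MAC scheme for Stokes flow to the RT₀ mixed method for Darcy flow by a mortar on non-matching grids. They prove first-order convergence. They observe second order in all variables at the degrees of freedom and leave its analysis open.

To my knowledge, the best previous results are the following.

* **Matching grids.** Second-order estimates on non-uniform grids are known for the MAC scheme (Li and Sun [2], Rui and Li [3]) and for Stokes–Darcy flow (Rui and Sun [4]).
* **Non-matching grids, MAC–RT₀.** The known rate is O(h) [1].
* **Non-matching grids, Darcy flow.** For RT₀ with a diagonal tensor, Arbogast, Cowsar, Wheeler and Yotov [5] prove O(h^{3/2}) for the velocity and O(h²) for the pressure. Pencheva and Yotov [6] recover the missing half order away from the interfaces. The exponent 3/2 already appears for locally refined cell-centred schemes in Ewing, Lazarov and Vassilevski [7].
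* **Obstructions.** For summation-by-parts schemes, Lundquist, Nordström and coauthors bounded the polynomial exactness of adjoint pairs of interpolation operators; see [8, §4]. This is related to Theorem 2 below, but it is not a lower bound for the error.

Theorem 1 gives a coupling with global order 2. Theorem 2 shows that the mortar framework cannot achieve this. Theorem 3 settles the question left open in [1].

The mechanism is as follows. Cell averaging changes the pairing of an interface pressure λ with a flux g by about h²∫w λ′g′, where the weight w is as rough as the grid. In a symmetric method, this defect must be absorbed by the pressure transfer or by the flux transfer. We split it according to which factor has the higher frequency, as in Bony's paraproduct [9]. Each part can then be absorbed without loss.

## 2. Setting and results

### 2.1 The problem

Let Ω ⊂ ℝ^d, d ∈ {2,3}, be a connected Lipschitz domain made of finitely many axis-parallel boxes, called blocks. At most one is a Stokes block S, and the others are Darcy blocks. The bottom side Γ ⊂ {x_d = 0} of S is covered by Darcy blocks. Its other sides, the walls, lie on ∂Ω. An interface γ is a (d−1)-dimensional intersection of two closed blocks.

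The equations are
$$
-\operatorname{div}\sigma=f,\quad \operatorname{div}u=0,\quad \sigma=2\mu\varepsilon(u)-p\,\mathrm{Id}\qquad\text{in }S,
$$
$$
\kappa u+\nabla p=0,\quad \operatorname{div}u=q\qquad\text{in the Darcy blocks.}
$$
We set q = 0 in S. We impose u = 0 on the walls, u·n = 0 on the rest of ∂Ω, and ∫p = 0. The normal velocity is continuous across all interfaces, and p is continuous across Darcy–Darcy interfaces. Let λ be the trace of the Darcy pressure. On Γ we impose force balance and the Beavers–Joseph–Saffman law:
$$
\sigma_{dd}=-\lambda,\qquad \sigma_{id}=\alpha_i u_i\quad(i<d).
$$

Here μ > 0 is constant and 0 ≤ α_i ∈ C²(Γ̄). The tensor κ is symmetric, uniformly positive definite and Lipschitz on each block. It may be full, but its traces on Darcy–Darcy interfaces must be diagonal. We assume that
$$
N=\|u\|_{H^3(S)}+\|p\|_{H^2(S)}+\sum_{B\text{ Darcy}}\big(\|u\|_{H^2(B)}+\|p\|_{H^3(B)}\big)<\infty .
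$$

### 2.2 The discretization

Each block B carries its own tensor-product grid, with arbitrary edge lengths in [h_B/ρ, h_B]. Each interface is a union of faces of both adjacent grids. Put h = max h_B, assumed small. Constants in ≲ depend only on the blocks, the coefficients and ρ. They do not depend on the ratios h_B/h_{B′}. Unmarked norms are L² norms, and ‖·‖_s is the H^s norm.

In direction j of a block, let 𝒩_j be the set of nodes and 𝒞_j the set of cell midpoints. Let 𝒞_j⁺ be 𝒞_j together with the two endpoints. The divided difference D_j maps functions on 𝒩_j to functions on 𝒞_j, and functions on 𝒞_j⁺ to functions on 𝒩_j.

The weight of a midpoint is its cell length h_j. The weight of a node is the distance between the two adjacent points of 𝒞_j⁺. The two extra points of 𝒞_j⁺ have weight zero. Products of these weights define (·,·)_h and ‖·‖_h. Omitting direction d gives ⟨·,·⟩_{h,Γ}.

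In S, a MAC velocity has components v_i on 𝒩_i × ∏_{j≠i}𝒞_j⁺ that vanish on the closed walls. Put ∇_h v = (D_j v_i), let ε_h v be its symmetric part, and put div v = ΣD_i v_i. In the Darcy blocks we use RT₀ fields with v·n = 0 on ∂Ω. Let V_h be the product of these spaces, with
$$
\|v\|_V^2=\|\nabla_hv\|_{h,S}^2+\sum_{B\text{ Darcy}}\|v\|_{H(\operatorname{div};B)}^2,
$$
$$
a(u,v)=2\mu(\varepsilon_hu,\varepsilon_hv)_h+\sum_{i<d}\langle\alpha_iu_i,v_i\rangle_{h,\Gamma}+\sum_{B\text{ Darcy}}(\kappa u,v)_B .
$$

Call the two sides of an interface a and b, with outward normals n_a and n_b. On Γ, side a is the Darcy side. Elsewhere we choose the labels so that h_a ≤ h_b. For c ∈ {a,b}, let X_c ⊂ L²(γ) be the piecewise constants on the grid of side c, and let P_c be the orthogonal projection onto X_c. The trace v·n_c is taken from side c.

A **coupling** is a subspace Y_γ ⊂ X_a × X_b for each interface. The scheme seeks u_h ∈ V_h, a piecewise constant p_h of mean zero, and interface pressures (λ_a, λ_b) ∈ Y_γ such that
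$$
\begin{aligned}
&a(u_h,v)-(p_h,\operatorname{div}v)+\sum_{\gamma}\sum_{c=a,b}\langle\lambda_c,v\cdot n_c\rangle_\gamma=(\bar f,v)_{h,S}\qquad\forall v\in V_h,\\
&\operatorname{div}u_h=\bar q,\qquad (u_h\cdot n_a,\;u_h\cdot n_b)\perp Y_\gamma\quad\text{for all }\gamma .
\end{aligned}\tag{1}
$$
Here $\bar q$ is the cell mean of q, and $\bar f_i$ is the mean of f_i over the MAC control volume. The system is symmetric. It conserves mass in every cell and momentum in every MAC control volume.

The **mortar method** with mortar space Λ ⊂ L²(γ) is the choice Y_γ = {(P_aξ, P_bξ) : ξ ∈ Λ}. The method analysed in [1] has Λ = X_a.

We measure the error by
$$
E=\|u_h-u\|_h+\|p_h-p\|_h+\|\nabla_hu_h-\nabla u\|_{h,S}.
$$
Each exact quantity is evaluated where its discrete counterpart lives. The first two terms run over the face centres and cell centres of all blocks.

### 2.3 Results

**Theorem 1 (second-order coupling).** On each interface let M: X_a → X_b be the operator defined in (6) below, and let Y_γ = {(ξ, Mξ) : ξ ∈ X_a}. Then (1) has a unique solution, and
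$$
E+\sum_\gamma\|\lambda_a-P_a\lambda\|_{L^2(\gamma)}\lesssim h^2N .
$$
The operator M depends only on the two grids and is the identity if they match. It satisfies M1 = 1 and M\*1 = 1, so total flux and total normal force are conserved across each interface. Both M and M\* can be applied in O(n_γ log n_γ) operations, where n_γ is the number of grid faces on γ.

For the lower bounds take d = 2 and two blocks sharing the side γ = (0,1) × {0}. The lower block a is Darcy, and the upper block b is Stokes or Darcy. Write g = u·n_a. The bounds hold for any solution of (1).

Call a coupling **R-local** if it is spanned by pairs (s_ν, t_ν), attached to points z_ν ∈ γ, with the following properties.

* **(L1)** The functions s_ν and t_ν are bounded by R and supported in [z_ν − Rh, z_ν + Rh]. Each interval of length h contains at most R of the points z_ν.
* **(L2)** Σs_ν = Σt_ν = 1, and ∫s_ν = ∫t_ν for each ν.
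* **(L3)** hΣc_ν² ≤ R(‖Σc_ν s_ν‖² + ‖Σc_ν t_ν‖²) for all coefficients c_ν.

This class contains all continuous or discontinuous mortars of fixed degree on quasi-uniform meshes of size comparable to h, under the usual condition ‖ξ‖ ≲ ‖P_aξ‖ + ‖P_bξ‖ of [5].

In Theorem 2 the blocks are unit squares and κ = Id. For integers 1/ℓ and ℓ/(2h), let 𝒢(h,ℓ) be the following pair of grids. Block b has the uniform grid of size h. Block a has the same grid, with the columns in the first half of each period [jℓ, (j+1)ℓ] bisected. Thus ρ = 2.

**Theorem 2 (barriers).**

(a) Assign to each 𝒢(h,ℓ) an arbitrary mortar space Λ ⊂ L²(γ). Then there is a solution, smooth on each closed block, for which sup_{h,ℓ} E/h² = ∞.

(b) Fix R and any smooth solution with λ′g′ ≢ 0. There are an even integer T and c > 0 such that, for small h, every R-local coupling on 𝒢(h,Th) has E ≥ c h^{3/2}.

**Theorem 3 (the method of [1]).** Consider S and one Darcy block, with Λ = X_a.

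(a) For d = 2, 3 we have E ≲ h^{3/2}N.

(b) Let d = 2. Take uniform grids with km Darcy cells and lm Stokes cells along γ, where k ≠ l are fixed and coprime. For every smooth solution with λ and g non-constant, E ≥ c h^{3/2} for large m.

(c) Let (k,l) = (15,16) and let g be smooth and non-constant. Then ‖u_h − u‖_h ≥ c h^{3/2} for large m. This also holds for continuous piecewise linear mortars on 14m equal cells, and for any outer boundary conditions.

Part (c) covers both convergence tests of [1] under uniform refinement. The second-order velocity convergence reported there is therefore pre-asymptotic.

**Scope.** Theorem 1 assumes regularity of the solution, and its constant depends on the physical coefficients. Stokes–Stokes interfaces and non-rectangular cells are not treated. The new coupling is non-local along γ, so its flux balance across γ is exact in total rather than face by face.

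## 3. The transfer operator

Fix γ. In this section h denotes max(h_a, h_b), and norms and pairings are on γ. Let ‖·‖₀₀ be the norm of H^{1/2}₀₀ = (L², H¹₀)_{1/2,2}, and let $\|\cdot\|_*$ be its dual norm. Let $\|\cdot\|_{-1/2}$ be the dual norm of H^{1/2}(γ).

Define
$$
G(\varphi,\psi)=\langle\varphi,(P_a-P_b)\psi\rangle=\langle\varphi-P_b\varphi,\psi-P_b\psi\rangle-\langle\varphi-P_a\varphi,\psi-P_a\psi\rangle .
$$
Poincaré's inequality on each face gives
$$
|G(\varphi,\psi)|\lesssim h^2|\varphi|_1|\psi|_1.\tag{2}
$$

### 3.1 Multilevel projections computed from face means

Divide γ into 2^{k(d−1)} congruent cells. Let W_k be the continuous functions that have degree at most 2 in each variable on each cell. These spaces are nested. Let β_k equal the standard bubble ∏t_i(1−t_i) on each cell, in reference coordinates. By scaling, every φ ∈ W_k satisfies
$$
\beta_k\varphi\in H^1_0(\gamma),\qquad \|\varphi\|_1+\|\beta_k\varphi\|_1\lesssim2^k\|\varphi\|,\qquad\langle\varphi,\beta_k\varphi\rangle\ge c_0\|\varphi\|^2 .
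$$
As in (2), it follows that ⟨P_cφ, β_kφ⟩ ≥ (c₀ − C4^k h²)‖φ‖². Fix a small θ > 0 with Cθ² ≤ c₀/2. Let L be the largest integer with 2^L h ≤ θ.

For 0 ≤ k ≤ L and ξ ∈ L², there is then a unique $A_k^c\xi\in W_k$ with
$$
\langle P_c(A_k^c\xi-\xi),\beta_k\varphi\rangle=0\qquad\forall\varphi\in W_k.\tag{3}
$$
The operator $A_k^c=A_k^cP_c$ is a projection onto W_k, uniformly bounded in L². Put $A_{-1}^c=0$ and $\Delta_k^c=A_k^c-A_{k-1}^c$.

**Lemma 4.** For 0 < s < 3, φ ∈ H^s and v ∈ X_c,
$$
\sum_{k=0}^L4^{ks}\|\Delta_k^c\varphi\|^2+h^{-2s}\|\varphi-A_L^c\varphi\|^2\lesssim\|\varphi\|_s^2,\tag{4}
$$
$$
\sum_{k=0}^L2^{-k}\|A_k^cv\|^2\lesssim\|v\|_*^2.\tag{5}
$$

*Proof.* We have $\|\varphi-A_k^c\varphi\|\lesssim\operatorname{dist}_{L^2}(\varphi,W_k)$. By nodal interpolation, this distance is bounded by a constant times the K-functional K(2^{−3k}, φ; L², H³). Since H^s = (L², H³)_{s/3,2} and 2^{−L} ≈ h, (4) follows.

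Let Z be the sum in (5), and put $\Phi=\sum_k2^{-k}\beta_kA_k^cv$. Testing (3) with $A_k^cv$ gives Z ≲ ⟨v,Φ⟩. The J-method of real interpolation [10, Ch. 3] states that
$$
\Big\|\sum_k\varphi_k\Big\|_{00}^2\lesssim\sum_k\big(2^k\|\varphi_k\|^2+2^{-k}\|\varphi_k\|_1^2\big)\qquad(\varphi_k\in H_0^1).
$$
Hence ‖Φ‖₀₀² ≲ Z, and so $Z\lesssim\|v\|_*Z^{1/2}$. ∎

### 3.2 Definition and properties of M

For ξ ∈ X_a and v ∈ X_b, put $\xi^\circ=\xi-P_aA_L^a\xi$ and $v^\circ=v-P_bA_L^bv$. Define M by
$$
\boxed{\;\langle M\xi,v\rangle=\langle A_L^a\xi,v\rangle+\langle\xi^\circ,A_L^bv+v^\circ\rangle+\sum_{k=0}^LG(\Delta_k^a\xi,A_k^bv).\;}\tag{6}
$$
The sum is the part j ≤ k of the expansion $G(A_L^a\xi,A_L^bv)=\sum_{j,k}G(\Delta_k^a\xi,\Delta_j^bv)$. Writing it as the whole minus the remaining part gives a second formula:
$$
\langle M\xi,v\rangle=\langle\xi,A_L^bv\rangle+\langle A_L^a\xi+\xi^\circ,v^\circ\rangle-\sum_{0\le k<j\le L}G(\Delta_k^a\xi,\Delta_j^bv).\tag{7}
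$$

**Proposition 5.** The operator M has the algebraic and cost properties stated in Theorem 1, and it is uniformly bounded in L². For λ ∈ H^{5/2}, g ∈ H^{3/2} and v ∈ X_b,
$$
|\langle MP_a\lambda-\lambda,v\rangle|\lesssim h^2\|\lambda\|_{5/2}\big(\|v\|_*+h^{1/2}\|v\|\big),\tag{8}
$$
$$
\|M^*P_bg-P_ag\|_{-1/2}\lesssim h^2\|g\|_{3/2}.\tag{9}
$$

*Proof.* We have $A_k^c1=1$ and G(1,·) = 0. So (6) gives M1 = 1 and (7) gives M\*1 = 1. If the grids match, then G = 0 and (6) reduces to ⟨ξ,v⟩. By (2), the sum in (6) is at most CΣ4^k h²‖ξ‖‖v‖ ≲ ‖ξ‖‖v‖, which proves boundedness.

The matrix of (3) is a Kronecker product of banded matrices with positive definite symmetric parts. At each level, the solves, moments and face means therefore cost O(n_γ). There are O(log n_γ) levels.

*Proof of (8).* By (6),
$$
\langle MP_a\lambda-\lambda,v\rangle=\langle A_L^a\lambda-\lambda,v\rangle+\langle P_a(\lambda-A_L^a\lambda),A_L^bv+v^\circ\rangle+\sum_kG(\Delta_k^a\lambda,A_k^bv).
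$$
By (4), the first two terms are ≲ h^{5/2}‖λ‖_{5/2}‖v‖. By (2), (4) and (5), the sum is at most
$$
Ch^2\sum_k\big(2^{5k/2}\|\Delta_k^a\lambda\|\big)\big(2^{-k/2}\|A_k^bv\|\big)\lesssim h^2\|\lambda\|_{5/2}\|v\|_* .
$$

*Proof of (9).* Let F ∈ H^{1/2}, and use (7) with ξ = P_aF and v = P_bg. This gives
$$
\langle M^*P_bg-P_ag,F\rangle=\langle g-A_L^bg,\tilde F\rangle-\sum_{k<j}G(\Delta_k^aF,\Delta_j^bg),
$$
where $\tilde F=P_b\big(A_L^aF+P_a(F-A_L^aF)\big)-P_aF$.

Each of P_aF, P_bF and $A_L^aF$ is within Ch^{1/2}‖F‖_{1/2} of F in L². Hence $\|\tilde F\|\lesssim h^{1/2}\|F\|_{1/2}$. By (4), the first term is ≲ h²‖g‖_{3/2}‖F‖_{1/2}. The double sum is at most
$$
Ch^2\sum_{k<j}2^{(k-j)/2}\big(2^{k/2}\|\Delta_k^aF\|\big)\big(2^{3j/2}\|\Delta_j^bg\|\big)\lesssim h^2\|F\|_{1/2}\|g\|_{3/2},
$$
by Young's convolution inequality and (4). ∎

## 4. Estimates on the blocks

Summing differences downward from the top wall of S gives
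$$
\|v\|_{h,S}+\|v\|_{h,\Gamma}\lesssim\|\nabla_hv\|_h.\tag{10}
$$
In a Darcy block B, the normal trace theorem and scaling give
$$
\|v\cdot n\|_*+h_B^{1/2}\|v\cdot n\|_{L^2(\gamma)}\lesssim\|v\|_{H(\operatorname{div};B)}\qquad(v\in \mathrm{RT}_0).\tag{11}
$$
The next two lemmas are of a standard type. We prove the versions we need.

**Lemma 6 (Korn).** Every MAC velocity satisfies ‖∇_h v‖_h ≲ ‖ε_h v‖_h.

*Proof.* Extend the grid quasi-uniformly across the walls to the half-space x_d > 0. Extend v by zero and discard the extra points on the walls. Differences across a wall change by factors bounded above and below. The corresponding strains change by the same factors, because the normal component vanishes on the wall. It therefore suffices to work on the extended grid.

Write ε_ij for the entries of ε_h v. At points with x_d > 0,
$$
D_kD_jv_i=D_k\varepsilon_{ij}+D_j\varepsilon_{ik}-D_i\varepsilon_{jk}.
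$$
So the oscillation of D_j v_i over a patch of boundedly many cells is at most C max|ε_h v| over a slightly larger patch. Only points of positive weight are counted here.

Following [11], let $\hat v_i$ be the multilinear interpolant of v_i on its own staggered grid. Consider it on the half-space H above the first layer of cells. At each point, $\partial_j\hat v_i$ is a convex combination of nearby values of D_j v_i. The oscillation bound gives
$$
\|\varepsilon(\hat v)\|_{H}\lesssim\|\varepsilon_hv\|_h,\qquad\|\nabla_hv\|_h\lesssim\|\nabla\hat v\|_H+\|\varepsilon_hv\|_h .
$$
Korn's inequality on a half-space, $\|\nabla\hat v\|_H\lesssim\|\varepsilon(\hat v)\|_H$, completes the proof. ∎

Let Π denote interpolation by face means of the normal component. It commutes with the divergence.

**Lemma 7 (lifting).** Let B be the Darcy block on side a of γ, and let r ∈ X_a. There is z ∈ RT₀(B) with z·n = r on γ, z·n = 0 on the rest of ∂B, and $\|z\|_{H(\operatorname{div})}\lesssim\|r\|_{-1/2}$. If ∫r = 0, we can also require div z = 0.

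*Proof.* Let z minimize the H(div) norm under these boundary conditions. There is a facewise constant multiplier η on ∂B such that
$$
(z,w)+(\operatorname{div}z,\operatorname{div}w)=\langle\eta,w\cdot n\rangle_{\partial B}\qquad\forall w\in \mathrm{RT}_0(B).
$$
Testing with the basis function of each face e gives
$$
\sum_{e\text{ interior}}\|[\operatorname{div}z]\|_e^2+\|\operatorname{div}z-\eta\|_{\partial B}^2\lesssim h_B\|z\|^2 ,
$$
where brackets denote jumps.

Let F be the continuous multilinear function whose nodal values are the averages of the adjacent values of div z. Then ‖F‖_{1,B} ≲ ‖z‖_{H(div)} and ‖F − η‖_{∂B} ≲ h_B^{1/2}‖z‖. Add face bubbles to F so that its boundary face means equal η. By scaling, this preserves the H¹ bound. Thus
$$
\|z\|_{H(\operatorname{div})}^2=\langle F,r\rangle_\gamma\lesssim\|r\|_{-1/2}\|z\|_{H(\operatorname{div})}.
$$
If ∫r = 0, subtract Πw, where w ∈ H¹₀(B)^d satisfies div w = div z and ‖w‖₁ ≲ ‖div z‖. ∎

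### 4.1 The interpolant

In the Darcy blocks put Iu = Πu. In S we use a corrected interpolant, following an idea of [12, 3]. For a function φ of one variable, define Jφ on 𝒞⁺ as follows. At the endpoints, Jφ = φ. At the midpoint m of a cell (x′,x″),
$$
J\varphi(m)=2\varphi(m)-\tfrac12\big(\varphi(x')+\varphi(x'')\big).
$$
This reproduces affine functions and sends x² to x′x″. Consequently, for quadratic φ, we have DJφ = φ′ at every node, including the two boundary nodes.

Define (Iu)_i by evaluating u_i at the nodes in direction i and applying J in the other directions. It vanishes on the walls. For quadratic u we have ∇_h Iu = ∇u at all points of positive weight.

Let $\bar p$ be the cell mean of p. Since d ≤ 3, point values are bounded on H², and the Bramble–Hilbert lemma gives
$$
\|\nabla_hIu-\nabla u\|_{h,S}+\|Iu-u\|_h+\|\bar p-p\|_h\lesssim h^2N.\tag{12}
$$
The same lemma on Γ gives, for the Stokes traces,
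$$
\|Iu-u\|_{h,\Gamma}+\|Iu\cdot n_b-P_b(u\cdot n_b)\|_{L^2(\Gamma)}\lesssim h^2N.\tag{13}
$$

Put $\hat E=\|u_h-Iu\|_V+\|p_h-\bar p\|$. In the Darcy blocks div(u_h − Iu) = 0. Hence (10) and (12) imply
$$
E\lesssim\hat E+h^2N,\qquad\hat E\lesssim E+h^2N.\tag{14}
$$

### 4.2 Consistency

Define
$$
\mathcal R(v)=a(Iu,v)-(\bar p,\operatorname{div}v)+\sum_{\gamma,c}\langle\lambda,v\cdot n_c\rangle-(\bar f,v)_{h,S}.
$$
For any coupling, a solution of (1) satisfies
$$
a(u_h-Iu,v)-(p_h-\bar p,\operatorname{div}v)+\sum_{\gamma,c}\langle\lambda_c-\lambda,v\cdot n_c\rangle=-\mathcal R(v)\qquad\forall v\in V_h.\tag{15}
$$

**Lemma 8.** For all v ∈ V_h,
$$
|\mathcal R(v)|\lesssim h^2N\big(\|v\|_V+\|v\cdot n_a\|_{L^2(\Gamma)}\big).
$$

*Proof. The Stokes block.* The divergence theorem gives $\bar f_i=-\sum_jD_j\bar\sigma_{ij}$. Here $\bar\sigma_{ij}$ is the mean of σ_ij over the corresponding side of a control volume of v_i.

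For j ≠ i, that side is off centre in direction i by (h₊ − h₋)/4. Here h₊ and h₋ are the adjacent cell lengths, with a missing cell counted as zero. To remove the resulting first-order error, define on each grid face normal to e_j
$$
\psi_{ij}=\tfrac18h_i^2\times(\text{face mean of }\partial_i\sigma_{ij}),
$$
and set ψ_ij = 0 at the endpoints of 𝒞_i⁺. Put
$$
\tau_{ii}=\bar\sigma_{ii},\qquad\tau_{ij}=\bar\sigma_{ij}-D_i\psi_{ij}\quad(j\ne i).
$$
For affine σ we have D_iψ_ij = ¼(h₊ − h₋)∂_iσ_ij, and so τ = σ. Also, D_jψ_ij is h_i²/8 times the cell mean of ∂_i∂_jσ_ij. Therefore
$$
\|\tau-\sigma\|_h+\|D_j\psi_{ij}\|_h\lesssim h^2\|\sigma\|_{H^2(S)}.
$$

On Γ we have τ_dd = −P_bλ exactly. For i < d, the values of τ_id on Γ depend only on the trace σ_id = α_i u_i, which lies in H²(Γ). The Bramble–Hilbert lemma on Γ gives ‖τ_id − α_i u_i‖_{h,Γ} ≲ h²N.

Sum D_jτ_ij by parts in direction j. Sum D_jD_iψ_ij by parts in direction i, which produces no boundary term. The result is
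$$
(\bar f,v)_h=(\tau,\nabla_hv)_h+\langle\lambda,v\cdot n_b\rangle_\Gamma+\sum_{i<d}\langle\tau_{id},v_i\rangle_{h,\Gamma}+\sum_{i\ne j}(D_j\psi_{ij},D_iv_i)_h .
$$
The Stokes part of 𝓡(v) is therefore
$$
(2\mu\varepsilon_hIu-\bar p\,\mathrm{Id}-\tau,\nabla_hv)_h+\sum_{i<d}\langle\alpha_i(Iu)_i-\tau_{id},v_i\rangle_{h,\Gamma}-\sum_{i\ne j}(D_j\psi_{ij},D_iv_i)_h .
$$
By the bounds above and (10), (12), (13), this is ≲ h²N‖v‖_V.

*A Darcy block B.* Its contribution is (κ(Πu − u), v)_B. On a cell with centre m, an affine u satisfies
$$
(u-\Pi u)_i=\sum_{j\ne i}(x_j-m_j)\,\partial_ju_i .
$$
On each cell, v_j is an affine function of x_j alone. Approximate u by an affine field and κ by a constant on each cell, and use the inverse inequality for ∂_j v_j. This gives
$$
(\kappa(u-\Pi u),v)_B=\sum_j\int_B\frac{h_j^2}{12}\,\omega_j\,\partial_jv_j+O(h^2N\|v\|),\qquad\omega_j=\sum_{i\ne j}\kappa_{ji}\,\partial_ju_i\in H^1(B).
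$$

Substitute ∂_j v_j = div v − Σ_{l≠j}∂_l v_l and integrate by parts in x_l. This is allowed because h_j depends only on x_j and v_l is continuous in x_l. The volume terms are ≲ h²N‖v‖_{H(div)}.

The boundary terms contain the factor h_j² ω_j v·n. They vanish on ∂Ω, where v·n = 0. They also vanish on Darcy–Darcy interfaces, where κ is diagonal and so ω_j = 0. On Γ they are ≲ h²N‖v·n_a‖_{L²(Γ)}. ∎

## 5. Upper bounds

**Proposition 9.** On each interface let Y_γ be the graph of a uniformly L²-bounded operator M: X_a → X_b with M1 = 1. Put g = u·n_a, and suppose that
$$
|\langle MP_a\lambda-\lambda,v\cdot n_b\rangle|\le\epsilon\|v\|_V\quad\forall v\in V_h,\qquad\|M^*P_bg-P_ag\|_{-1/2}\le\epsilon .
$$
Then (1) has a unique solution, and E + Σ_γ‖λ_a − P_aλ‖ ≲ ε + h²N.

*Proof.* Let
$$
V_h^M=\{v\in V_h:\ v\cdot n_a+M^*(v\cdot n_b)=0\text{ on every }\gamma\}.
$$

*Stability.* Since M1 = 1, each $v\in V_h^M$ has ∫div v = 0. So if div v is orthogonal to the mean-zero pressures, then div v = 0. On such fields a is coercive by Lemma 6. It is bounded on V_h by (10).

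Given a piecewise constant π of mean zero, choose w ∈ H¹₀(Ω)^d with div w = π and ‖w‖₁ ≲ ‖π‖. Form Πw on every block. In S, copy the tangential values on Γ from the adjacent faces. Scaled trace and Poincaré inequalities give ‖Πw‖_V ≲ ‖w‖₁, and div Πw = π.

The defect of Πw in each interface constraint has mean zero and L² norm ≲ ‖w‖₁. Remove it with a divergence-free lifting from Lemma 7. This proves the inf-sup condition on $V_h^M$.

Brezzi's theorem [13] now gives existence, uniqueness and stability of (u_h, p_h). The constraint map from V_h to ∏X_a is onto, so the multipliers λ_a exist and are unique.

*Error.* By (13) and the hypothesis, the constraint defect of Iu has $\|\cdot\|_{-1/2}$ norm ≲ ε + h²N. Lemma 7 gives z with $Iu+z\in V_h^M$ and ‖z‖_V ≲ ε + h²N.

Put $e=u_h-Iu-z\in V_h^M$. By (12), ‖div e‖ ≲ ε + h²N. For $v\in V_h^M$, equation (15) becomes
$$
a(e,v)-(p_h-\bar p,\operatorname{div}v)=-\mathcal R(v)-a(z,v)+\sum_\gamma\langle\lambda-MP_a\lambda,v\cdot n_b\rangle .
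$$
On Γ, the constraint and (10) give ‖v·n_a‖ ≲ ‖v‖_V. By Lemma 8, the right side is therefore ≲ (ε + h²N)‖v‖_V. Stability gives $\hat E\lesssim\epsilon+h^2N$, and (14) gives the bound for E.

Finally, test (15) with the lifting of r = λ_a − P_aλ. This yields $\|r\|^2\lesssim(\hat E+h^2N)\|r\|$. ∎

**Proof of Theorem 1.** The trace theorem gives ‖λ‖_{5/2,γ} + ‖g‖_{3/2,γ} ≲ N. Apply (8) to v·n_b. Its last factor is ≲ ‖v‖_V. This follows from (10) if b is the Stokes block, and from (11) and h_a ≤ h_b otherwise. Together with (9), this verifies the hypotheses of Proposition 9 with ε ≲ h²N. ∎

**Proof of Theorem 3(a).** Here M = P_b and M\* = P_a. For F ∈ H^{1/2}(Γ),
$$
|\langle P_aP_bg-P_ag,F\rangle|=|\langle P_bg-g,(P_a-P_b)F\rangle|\lesssim h^{3/2}\|g\|_1\|F\|_{1/2}.
$$

For a MAC velocity v, the multilinear interpolant $\hat v_d$ of v_d in S satisfies $\|\hat v_d\|_{1,S}\lesssim\|v\|_V$ and $\|v_d-\hat v_d\|_{L^2(\Gamma)}\lesssim h^{1/2}\|v\|_V$. The trace theorem then gives ‖v_d − P_a v_d‖_{L²(Γ)} ≲ h^{1/2}‖v‖_V. Hence
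$$
|\langle P_bP_a\lambda-\lambda,v_d\rangle|=|\langle P_a\lambda-\lambda,v_d-P_av_d\rangle|\lesssim h^{3/2}\|\lambda\|_1\|v\|_V .
$$
Proposition 9 applies with ε ≲ h^{3/2}N. ∎

## 6. Lower bounds

Now h_a ≈ h_b ≈ h, and constants may depend on the smooth solution. Put g_a = u_h·n_a and g_b = −u_h·n_b. The interface constraint reads
$$
\langle g_a,s\rangle=\langle g_b,t\rangle\qquad\forall(s,t)\in Y_\gamma.\tag{16}
$$
Define the interface errors
$$
\delta_g=\sum_c\|g_c-P_cg\|,\qquad\delta=\delta_g+\sum_c\|\lambda_c-P_c\lambda\|.
$$
For any coupling,
$$
h^{1/2}\delta_g\lesssim\|u_h-u\|_h+h^2,\qquad h^{1/2}\delta+\sum_c\|g_c-P_cg\|_*\lesssim E+h^2.\tag{17}
$$
The first bound follows from the definition of ‖·‖_h. The dual-norm bound follows from (10), (11), (13) and (14). To bound λ_c − P_cλ, test (15) with the field whose only non-zero unknowns are v·n_c = λ_c − P_cλ on γ. This field satisfies ‖v‖_V ≲ h^{−1/2}‖v·n_c‖, so Lemma 8 and (14) give the claim.

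On 𝒢(h,ℓ), let χ_ℓ be the indicator of the bisected cells. On the two halves of such a cell, (P_a − P_b)φ equals ∓(h/4)φ′(ζ) for some ζ in the cell. It vanishes on the other cells. So if φ is supported in a union U of cells of grid b,
$$
G(\psi,\varphi)=\frac{h^2}{16}\int\chi_\ell\,\psi'\varphi'+O\Big(h^3|U|\big(\|\psi'\|_\infty\|\varphi''\|_\infty+\|\psi''\|_\infty\|\varphi'\|_\infty\big)\Big).\tag{18}
$$

### Proof of Theorem 2(a)

We use two kinds of exact solutions, with f and q defined by the equations. Fix ζ ∈ C_c^∞(−1,1) with ζ = 1 near 0 and ∫ζ = 0.

* **First solution.** Fix 0 ≠ ψ ∈ C_c^∞(0,1). In Darcy blocks take p = yψ′(x)ζ(y) and u = −∇p. In S take p = 0 and u = (∂_yΨ, −∂_xΨ), where Ψ = (ψ + y²ψ″/2)ζ(y). Subtract the mean of p. All boundary and interface conditions hold, and g = −ψ′.
* **Second solution.** Given φ ∈ C_c^∞(0,1), take p = φ(x)ζ(y) in both blocks. Take u = −∇p in Darcy blocks and u = 0 in S. Its interface pressure is φ.

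Suppose that sup_{h,ℓ} E/h² is finite for every smooth solution. For the first solution, (17) gives
$$
g_a-g_b=(P_a-P_b)g+e,\qquad\|e\|_*\le C_1h^2,\qquad\|e\|\le C_1h^{3/2},
$$
with C₁ independent of h and ℓ. In particular ‖g_a − g_b‖ = O(h).

Let (λ_a, λ_b) be the discrete interface pressure of the second solution. By (17), ‖λ_a − P_aφ‖ ≤ C_φ h^{3/2}. Since X_b ⊂ X_a, every mortar coupling has λ_b = P_bλ_a. So (16) yields
$$
0=\langle g_a-g_b,\lambda_a\rangle=G(g,\varphi)+\langle e,\varphi\rangle+\langle g_a-g_b,\lambda_a-P_a\varphi\rangle .
$$
For fixed φ, the last term is O(h^{5/2}). Fix ℓ and φ, divide by h², and let h → 0. By (18),
$$
\Big|\int\chi_\ell\,g'\varphi'\Big|\le16\,C_1\|\varphi\|_{00}\qquad\text{for all }\ell\text{ and all }\varphi\in C_c^\infty(0,1).
$$

Choose φ = ℓ g′(x) cos(2πx/ℓ) and let ℓ → 0. The left side tends to 2∫(g′)² > 0. The right side is ≲ ‖φ‖^{1/2}‖φ‖₁^{1/2} ≲ ℓ^{1/2}. This is a contradiction. ∎

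### Proof of Theorem 2(b)

Put d_ν = s_ν − t_ν and e_ν = ⟨d_ν, x⟩. Constants below may depend on R, but not on T.

*Step 1: first moments.* By (16),
$$
\langle g,d_\nu\rangle=\langle P_ag-g_a,s_\nu\rangle-\langle P_bg-g_b,t_\nu\rangle .
$$
Since ∫d_ν = 0, the left side equals g′(z_ν)e_ν + O(h³). Squaring and summing, with (L1), gives
$$
\sum_\nu g'(z_\nu)^2e_\nu^2\lesssim h\,\delta_g^2+h^5.\tag{19}
$$
This step applies to any family of pairs in Y_γ that satisfies (L1) and ∫d_ν = 0.

*Step 2: coefficients.* By (17) it suffices to prove δ ≥ ch, so we may assume δ ≤ h. Write (λ_a, λ_b) = Σc_ν(s_ν, t_ν) and η_ν = c_ν − λ(z_ν). By (L1) and (L2),
$$
\sum_\nu\eta_\nu s_\nu=\lambda_a-P_a\lambda+O(h),
$$
and similarly on side b. Thus (L3) gives Ση_ν² ≲ h.

Fix an interval U on which |λ′| and |g′| are bounded below. There are O(1/h) indices ν. Summing over those with z_ν ∈ U, (19) and the Cauchy–Schwarz inequality give
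$$
\sum|\eta_\nu|\lesssim1,\qquad\sum|e_\nu|\lesssim\delta+h^2,\qquad\sum|e_\nu\eta_\nu|\lesssim h(\delta+h^2).\tag{20}
$$

*Step 3: one period.* Let ℓ = Th with T > 2R, and take h so small that ℓ² ≤ h. Fix φ₀ ∈ C_c^∞(0,1) with φ₀(½) = 1. For a period Q = (x₀, x₀+ℓ) in the middle third of U, put φ(x) = ℓφ₀((x − x₀)/ℓ). Then ∫χ_ℓφ′ = ℓ, and (18) gives
$$
\langle\lambda_a-\lambda_b,\varphi\rangle=\frac{h^2\ell}{16}\lambda'(x_0)+O\Big(h^3+\ell\sum_c\int_Q|\lambda_c-P_c\lambda|\Big).\tag{21}
$$

We now bound the same quantity using locality. Choose Φ with Φ′ = (x − x₀)φ′ − φ. Then Φ″ = (x − x₀)φ″, and Φ is constant on each side of Q. Since Σd_ν = 0,
$$
\langle\lambda_a-\lambda_b,\varphi\rangle=\sum_\nu\langle d_\nu,\Theta_\nu\rangle,\qquad\Theta_\nu=(c_\nu-\lambda(x_0))\varphi-\lambda'(x_0)\Phi .
$$
Since ∫d_ν = 0, only indices with dist(z_ν, Q) ≤ Rh contribute. Write ν ∼ Q for these. They satisfy |Θ_ν′| ≲ |η_ν| + ℓ. For |x − z_ν| ≤ Rh they also satisfy
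$$
|\Theta_\nu''(x)|=\big|c_\nu-\lambda(x_0)-\lambda'(x_0)(x-x_0)\big|\,|\varphi''(x)|\lesssim\frac{|\eta_\nu|+h}{\ell}.
$$
Taylor expansion of Θ_ν at z_ν gives
$$
|\langle\lambda_a-\lambda_b,\varphi\rangle|\lesssim\sum_{\nu\sim Q}\Big(|e_\nu|(|\eta_\nu|+\ell)+\frac{h^3}{\ell}(|\eta_\nu|+h)\Big).\tag{22}
$$

*Step 4: summation.* Compare (21) and (22) in absolute value, and sum over the periods in the middle third of U. Their number is comparable to 1/ℓ, and each index ν occurs at most twice. By (20),
$$
h^2\le C\big(\ell\delta+\ell h^2+h^2/T\big).
$$
Fix an even T > max(2R, 4C). For small h we obtain δ ≥ h/(2CT). Now (17) gives E ≥ c h^{3/2}. ∎

### Proof of Theorem 3(b) and (c)

The grids have period 1/m along γ. Rescale one period to (0,1). Suppose that some mortar basis function ξ supported in this period has
$$
e(\xi):=\langle(P_a-P_b)\xi,x\rangle\ne0 .
$$
Apply (19) to its m translates, each of which has moment e(ξ)/m². Since g′ ≢ 0, the left side of (19) is at least ch³ for large m. Thus δ_g ≥ ch, and (17) gives ‖u_h − u‖_h ≥ c h^{3/2}. This argument uses only (16), so the outer boundary conditions play no role.

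To compute e(ξ), define w_c(x) = ½(x − x′)(x″ − x) on each cell (x′,x″) of grid c. Then w_c′ = P_c x − x, so e(ξ) = ⟨ξ, (w_a − w_b)′⟩.

*Piecewise constant mortars, k > 1.* Take ξ to be the indicator of (0, 1/k). Since k and l are coprime, 1/k is not a Stokes node. Hence e(ξ) = −w_b(1/k) ≠ 0.

*Piecewise constant mortars, k = 1.* Here X_a ⊂ X_b and λ_a = λ_b. So δ ≥ ‖P_aλ − P_bλ‖ ≥ ch, and (17) gives E ≥ c h^{3/2}.

*Continuous linear mortars on 14 cells, (k,l) = (15,16).* For a hat function, e(ξ) is the difference of the means of w_a − w_b over two adjacent mortar cells. If this vanished for all 13 interior hats, every such mean would equal the overall mean
$$
(15^{-2}-16^{-2})/12=4.48\ldots\times10^{-5}.
$$
For a grid of spacing s ∈ {1/15, 1/16}, put t = 1/14 − s. Then
$$
\int_0^{1/14}w=\frac{s^3}{12}+\frac{st^2}4-\frac{t^3}6 .
$$
So the mean of w_a − w_b over the first mortar cell is 5.01… × 10⁻⁵. Hence some hat has e(ξ) ≠ 0. ∎

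**Remark.** The loss is faintly visible in Table 3 of [1]. For the Darcy velocity errors e_i at refinement levels i = 2, …, 5, the numbers 10⁴·16^i e_i² are 6.55, 6.75, 7.23 and 8.05. Second-order convergence would keep them bounded. Instead their increments roughly double, as they would if e_i² ≈ Ah⁴ + Bh³ with a small B > 0. This observation is not used in any proof.
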